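\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Crowd}{\mathsf{Crowd}}
\newcommand{\Heavy}{\mathsf{Heavy}}
\newcommand{\res}{\mathbin{\vrule height 1.4ex depth 0pt width 0.1ex\vrule height 0.1ex depth 0pt width 1.1ex}}

\begin{document}

\title[Radon measures and uniformly rectifiable sets]{Radon measures, uniformly rectifiable sets, and bi-Lipschitz curves}
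\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75}
\keywords{Radon measure, uniform rectifiability, corona decomposition, bi-Lipschitz curve, identification problem}

\begin{abstract}
For all $1\leq m\leq n-1$, we identify the part of an arbitrary Radon measure on $\RR^n$ that is carried by $m$-dimensional uniformly rectifiable sets. We also identify the part that is carried by bi-Lipschitz curves. There is no density, doubling, or absolute continuity hypothesis. Both tests are pointwise, and they use the measure only through comparisons between the densities of dyadic cubes. Solutions for all Radon measures were previously given for rectifiable curves by Badger and Schul and for Lipschitz graphs by Badger and Naples. The proof attaches a canonical corona decomposition to every Radon measure and converts the Carleson packing condition of David and Semmes into a pointwise condition. For curves, we also show how to assemble local orderings of a set into a global one.
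\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Given a family of sets in $\RR^n$, every Radon measure splits into a part that lives on countably many members of the family and a part that vanishes on each member. The \emph{identification problem}, formulated by Badger \cite{ident}, asks for a pointwise test that tells the two parts apart. For measures that are absolutely continuous with respect to Hausdorff measure $\Haus^m$, the standard families of $m$-dimensional surfaces all produce the same splitting, and there are tests in terms of densities, tangents, and square functions \cite{Mattila,AT}. For general Radon measures, different families produce different splittings \cite{MM,GKS}, and the classical tests fail \cite{CKRS}. Each family then needs its own solution. Badger and Schul \cite{BS3} found one for rectifiable curves, and Badger and Naples \cite{BN} found one for Lipschitz graphs. For Lipschitz images of $\RR^m$ with $m\geq 2$, there are sufficient conditions \cite{BK,BS4}, but the problem is open \cite{Badger26}.

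In this paper, we solve the identification problem for two further families: uniformly rectifiable sets, in every dimension and codimension, and bi-Lipschitz curves. See Theorem \ref{t:main}. Unlike Lipschitz graphs, both families are invariant under bi-Lipschitz changes of variable. The first is the natural setting for singular integrals on surfaces \cite{DS91,DS93}. Our guiding principle is that a typical point should only be compared with cubes that are heavier than its own. Those cubes stay close to every closed set on which the point is typical, so they reveal the geometry of a carrying set without our having to find it first. We do not solve the problem for Lipschitz images.

\subsection*{Uniform Rectifiability and Bi-Lipschitz Curves}
Fix integers $1\leq m\leq n-1$. We write $|x|=\max_i|x_i|$ and use this norm for distances, diameters, and closed balls $B(x,r)$. A measure $\mu$ is \emph{carried by} a family of Borel sets if countably many members of the family cover $\mu$-almost all of $\RR^n$. It is \emph{singular to} the family if every member is $\mu$ null. The restriction of $\mu$ to a set $E$ is denoted by $\mu\res E$.

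A nonempty closed set $E\subseteq\RR^n$ is \emph{Ahlfors regular} of dimension $m$ if, for some $C<\infty$,
$$C^{-1}r^m\leq \Haus^m(E\cap B(x,r))\leq Cr^m\quad\text{for all $x\in E$ and $r>0$.}$$
It is \emph{uniformly rectifiable} if, in addition, each set $E\cap B(x,r)$ meets a $C$-Lipschitz image of an $m$-dimensional ball of radius $r$ in measure at least $C^{-1}r^m$. If these images can be replaced by $C$-Lipschitz graphs, then $E$ has \emph{big pieces of Lipschitz graphs}. Allowing bounded sets would not change our results, since one may always add an $m$-plane. A \emph{bi-Lipschitz curve} is the image of a bi-Lipschitz map $\RR\to\RR^n$.

For bi-Lipschitz curves, the closest earlier result on general measures that we know is the following sufficient condition \cite[Theorem B]{BV}.

\begin{theorem}[Badger and Vellis]
Let $\mu$ be a Radon measure on $\RR^n$ and let $0\leq t<1$. If
$$0<\liminf_{r\downarrow 0}r^{-t}\mu(B(x,r))\leq\limsup_{r\downarrow 0}r^{-t}\mu(B(x,r))<\infty\quad\text{at $\mu$-a.e.~$x$,}$$
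then $\mu$ is carried by bi-Lipschitz curves.
\end{theorem}

The solutions in \cite{BS3,BN} start from a test for sets that is a single sum over cubes, or a separate condition at each scale. Such a test can be distributed over the points of the measure to produce a Dini series. Uniform rectifiability is instead governed by a Carleson condition, which imposes a bound in every ball at once. Moreover, the corona decomposition that expresses this condition depends on the set that we are trying to find. Corona decompositions exist for non-doubling measures with polynomial growth \cite{Tolsa,AT}, and there is a traveling salesman theorem for general sets \cite{Hyde}, but neither addresses measures that live on $\Haus^m$ null sets. We therefore begin by constructing a corona decomposition for an arbitrary Radon measure.

\subsection*{The Corona Decomposition of a Measure}
By a \emph{cube} we mean a half-open dyadic cube of side length at most 1. We write $x_Q$ for the center of $Q$ and $\lambda Q$ for its closed concentric dilate. The cube of side $2^{-k}$ containing $x$ is $Q_k(x)$. The \emph{density} of $Q$ is
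$$\Theta(Q)=\mu(Q)/(\side Q)^m.$$

Put $A=10n$. Let $V$ be one of the $q=\binom nm$ coordinate $m$-planes, with projection $\pi_V$. Two cubes $Q,R$ of the same side $\ell$ are \emph{$V$-stacked} if
$$|\pi_V(x_Q-x_R)|\leq\ell\quad\text{and}\quad A\ell\leq|x_Q-x_R|\leq 3A\ell.$$
This is a version of the discretized conical annulus in \cite{BN}. We say that $Q$ is \emph{$V$-dominated} if $\mu(R)\geq\mu(Q)$ for some $R$ that is $V$-stacked with $Q$. A cube $Q\subseteq P$ is a \emph{$V$-survivor in $P$} if no cube $Q'$ with $Q\subseteq Q'\subsetneq P$ is $V$-dominated. In particular, $P$ is a survivor in itself.

We draw a graph through the survivors using McShane's formula. For each coordinate $i$ normal to $V$, let $b_i$ be the maximum of that coordinate on $\overline P$, and set
\begin{equation}\label{e:graph}
f_i(u)=\min\Big\{b_i,\ \inf_Q\big[(x_Q)_i+2A\big(|u-\pi_Vx_Q|+\side Q\big)\big]\Big\},\qquad u\in\pi_V(\overline P),
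\end{equation}
where $Q$ ranges over the $V$-survivors in $P$. Let $\Gamma(P,V)$ be the graph of $f=(f_i)$.

List the coordinate planes periodically as $V_0,V_1,V_2,\dots$, so that any $q$ consecutive terms include all of them. Let $\Top_0$ be the family of cubes of side 1. Given $P\in\Top_j$, put $\Gamma_P=\Gamma(P,V_j)$. The \emph{successors} of $P$ are the maximal cubes $R\subseteq P$ such that
$$\dist(x_R,\Gamma_P)>3A\side R.$$
Thus, they are Whitney cubes for $P\setminus\Gamma_P$. Let $\Top_{j+1}$ be the family of all successors of cubes in $\Top_j$. The members of $\Top=\bigcup_j\Top_j$ are the \emph{stopping cubes} of $\mu$.

For any cube $Q$, let $\widehat Q$ be the smallest stopping cube containing $Q$. If $\widehat Q\in\Top_j$ and $N\geq 1$, put
$$\Top_N(Q)=\{R\in\Top_{j+N}:R\subseteq Q\}.$$
This is the $N$-th generation of stopping cubes strictly inside $Q$.

\subsection*{Crowding and Turning Functions}
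If $x$ belongs to a cube $R_x\in\Top_N(Q)$, define
$$\Crowd_N(Q,x)=\sum_{\substack{R\in\Top_N(Q)\\ \Theta(R)\geq\Theta(R_x)}}\left(\frac{\side R}{\side Q}\right)^m.$$
Otherwise, put $\Crowd_N(Q,x)=0$. This number is the $m$-dimensional room needed in $Q$ by all stopping cubes of that generation that are at least as dense as $R_x$. The \emph{crowding function} is
$$U_{\mu,m}(x)=\sum_{N=1}^\infty\ \limsup_{k\to\infty}\ \Crowd_N(Q_k(x),x).$$

For curves we need one more quantity. In a linearly ordered set, let $[x,z]=[z,x]$ be the set of points between $x$ and $z$, endpoints included. For finite $X\subseteq\RR^n$, let $\tau(X)$ be the least $L\geq 1$ such that some linear order on $X$ satisfies
$$\diam[x,z]\leq L|x-z|\quad\text{for all }x,z\in X.$$
Up to a factor of 2, this is the constant in the definition of a monotone metric space \cite{NZ}. Put
$$\Heavy_N(Q)=\{x_R:\side R=\side Q,\ |x_R-x_Q|\leq N\side Q,\ \mu(R)\geq\mu(Q)\}.$$
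The \emph{turning function} is
$$W_\mu(x)=\sup_{N\geq 1}\ \limsup_{k\to\infty}\ \tau\big(\Heavy_N(Q_k(x))\big).$$

\begin{theorem}[Main Theorem]\label{t:main}
Let $1\leq m\leq n-1$ and let $\mu$ be a Radon measure on $\RR^n$.
\begin{enumerate}
\item Write $\mu=\mu_{UR}+\mu_{UR}^\perp$, where $\mu_{UR}$ is carried by and $\mu_{UR}^\perp$ is singular to $m$-dimensional uniformly rectifiable sets. Then
$$\mu_{UR}=\mu\res\{U_{\mu,m}<\infty\},\qquad \mu_{UR}^\perp=\mu\res\{U_{\mu,m}=\infty\}.$$
\item Write $\mu=\mu_{BL}+\mu_{BL}^\perp$, where $\mu_{BL}$ is carried by and $\mu_{BL}^\perp$ is singular to bi-Lipschitz curves. Then
$$\mu_{BL}=\mu\res\{U_{\mu,1}+W_\mu<\infty\},\qquad \mu_{BL}^\perp=\mu\res\{U_{\mu,1}+W_\mu=\infty\}.$$
\end{enumerate}
\end{theorem}

\subsection*{Consequences}
The carrying sets that we construct have big pieces of Lipschitz graphs. Combining this with the characterization of uniform rectifiability by singular integrals in \cite{DS91} gives the following.

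\begin{corollary}\label{c:sio}
For a Radon measure $\mu$ on $\RR^n$, the following are equivalent.
\begin{enumerate}
\item $U_{\mu,m}<\infty$ at $\mu$-a.e.~point.
\item $\mu$ is carried by Ahlfors regular sets of dimension $m$ with big pieces of Lipschitz graphs.
\item $\mu$ is carried by Ahlfors regular sets $E$ of dimension $m$ such that every smooth odd $m$-dimensional Calder\'on--Zygmund convolution kernel defines a bounded operator on $L^2(\Haus^m\res E)$.
\end{enumerate}
\end{corollary}

The proof of the second part of Theorem \ref{t:main} also yields a test for a set to lie on a bi-Lipschitz curve; see Proposition \ref{p:curve}. That question is discussed in \cite{HVZ}.

\subsection*{Organization}
In \S\ref{sec:suff} we build uniformly rectifiable sets through the points where the crowding function is finite. The converse is in \S\ref{sec:nec}. Bi-Lipschitz curves are treated in \S\ref{sec:curves}, and Theorem \ref{t:main} is assembled in \S\ref{sec:main}. Examples and open questions appear in \S\ref{sec:var}.

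\section{Sufficient Conditions}\label{sec:suff}

Fix a Radon measure $\mu$ and abbreviate $U=U_{\mu,m}$. In this section, $a\lesssim b$ means that $a\leq Cb$, where $C$ depends on $n$ and on the constant $C_0$ in \eqref{e:packed} below.

\begin{lemma}\label{l:graph}
The set $\Gamma(P,V)$ is contained in $\overline P$ and is the graph of a $2A$-Lipschitz function on $\pi_V(\overline P)$. Every $V$-survivor $Q$ in $P$ satisfies $\dist(x_Q,\Gamma(P,V))\leq 2A\side Q$.
\end{lemma}

\begin{proof}
The first sentence is clear from \eqref{e:graph}.

Let $Q,R$ be survivors of the same side $\ell$, and write $x_Q-x_R=\ell d$ with $d\in\ZZ^n$. We claim that $|\pi_Vd|\leq 1$ implies $|d|<A$. Passing to parents replaces each $d_i$ by an integer within $1/2$ of $d_i/2$. This preserves the inequality $|\pi_Vd|\leq 1$, and if $|d|>3A$, the new vector has norm in $[A,|d|)$. So if $|d|\geq A$, we eventually reach $V$-stacked cubes $Q'\supseteq Q$ and $R'\supseteq R$. They are distinct, hence proper subcubes of $P$. The lighter one is $V$-dominated, a contradiction.

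Now let $Q,R$ be arbitrary survivors, and put
$$\rho=\max\{|\pi_V(x_Q-x_R)|,\side Q,\side R\}\leq\side P.$$
Their ancestors of side $\ell\in[\rho,2\rho)$ are survivors, and the claim applies to them. It gives $|x_Q-x_R|\leq A\ell\leq 2A\rho$. Consequently, when $u=\pi_Vx_Q$, every term in the infimum in \eqref{e:graph} is at least $(x_Q)_i-2A\side Q$. The term belonging to $Q$ equals $(x_Q)_i+2A\side Q$. Since $b_i\geq(x_Q)_i$, we obtain $|f_i(\pi_Vx_Q)-(x_Q)_i|\leq 2A\side Q$.
\end{proof}

\begin{lemma}\label{l:whitney}
Let $P\in\Top_j$.
\begin{enumerate}
\item The successors of $P$ are proper subcubes that partition $P\setminus\Gamma_P$. None of them is a $V_j$-survivor in $P$.
\item If $R$ is a successor and $y\in 2R$, then $2A\side R<\dist(y,\Gamma_P)\leq 8A\side R$. In particular, the dilates $2R$ of the successors have overlap bounded in terms of $n$.
\item Every cube $Q$ with $\widehat Q=P$ satisfies $\dist(x_Q,\Gamma_P)\leq 3A\side Q$.
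\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from Lemma \ref{l:graph} and the fact that $\Gamma_P$ is closed. For the second, $R$ satisfies the inequality that defines successors and its parent does not. If the third failed, $Q$ would lie in a successor of $P$.
\end{proof}

Call a nonempty set $F$ \emph{packed} if it lies in a cube of side 1 and there is $C_0<\infty$ such that
\begin{equation}\label{e:packed}
\sum_{\substack{R\in\Top,\ R\subseteq Q\\ R\cap F\neq\emptyset}}(\side R)^m\leq C_0(\side Q)^m\quad\text{for every cube }Q.
\end{equation}

\begin{lemma}\label{l:packed}
The set $\{U<\infty\}$ is contained in a countable union of packed sets.
\end{lemma}

\begin{proof}
If $U(x)<\infty$, there are positive integers $M,N,k_0$ such that
\begin{equation}\label{e:MN}
\Crowd_1(Q_k(x),x)\leq M\quad\text{and}\quad\Crowd_N(Q_k(x),x)\leq 1/2\quad\text{for all }k\geq k_0.
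\end{equation}
Fix such integers and a cube $T$ of side $2^{-k_0}$. Let $F$ be the set of $x\in T$ satisfying \eqref{e:MN}. It suffices to verify \eqref{e:packed} for $F$.

Let $Q\subseteq T$, and take finitely many cubes in $\Top_N(Q)$ that meet $F$. Apply \eqref{e:MN} at a point of $F$ in the least dense of them. All the chosen cubes are counted in $\Crowd_N$ at that point. Hence
$$\sum_{R\in\Top_N(Q),\,R\cap F\neq\emptyset}(\side R)^m\leq\tfrac12(\side Q)^m.$$
The same argument bounds the sum over $\Top_1(Q)$ by $M(\side Q)^m$. By iteration, generation $aN+b$ with $0\leq b<N$ contributes at most $2^{-a}M^b(\side Q)^m$. This proves \eqref{e:packed} for $Q\subseteq T$, with constant $2NM^N$. If $Q\supsetneq T$, the only additional terms come from cubes between $T$ and $Q$, and these form part of a geometric series. Cubes disjoint from $T$ contribute nothing.
\end{proof}

\begin{proposition}[Drawing a Surface through a Packed Set]\label{p:draw}
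Every packed set is contained in an Ahlfors regular set with big pieces of Lipschitz graphs.
\end{proposition}

\begin{proof}
Let $F$ be packed, let $\mathcal R$ be the family of stopping cubes that meet $F$, and let $\Pi$ be an $m$-plane through a point of $F$. Put
$$E=\overline F\cup\Pi\cup\bigcup_{P\in\mathcal R}\Gamma_P.$$
There are finitely many $P\in\mathcal R$ of each size, and $\Gamma_P$ lies within $\side P$ of $F$. Thus, $E$ is closed.

We first find the big pieces, which also give the lower bound in Ahlfors regularity. Let $x\in E$ and $r>0$. If $x\in\Pi$ or $r\geq 2$, use $\Pi$. Otherwise, choose a dyadic length $\ell$ with $r/(16A)<\ell\leq r/(8A)$. We claim that
$$\dist(x,\Gamma_P)\leq r/2\quad\text{for some $P\in\mathcal R$ with $\side P\geq\ell$.}$$
This is clear if $x$ lies on such a graph. If it does not, then $x$ lies in the closure of a cube $Q$ of side $\ell$ that meets $F$, and we take $P=\widehat Q$ by Lemma \ref{l:whitney}(3). This proves the claim. It follows that $B(x,r)$ contains the part of $\Gamma_P$ over an $m$-dimensional cube of side comparable to $r$.

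For the upper bound, we may ignore $\Pi$ and assume that $r\leq 1$. Choose a dyadic length $\ell\in[r,2r)$. Let $\mathcal Q$ be the family of cubes of side $\ell$ whose closures meet $B=B(x,r)$. It has at most $4^n$ members.

If $\side P\leq\ell$ and $\Gamma_P$ meets $B$, then $P$ lies in a member of $\mathcal Q$. By \eqref{e:packed}, all such graphs together have measure $\lesssim r^m$.

If $\side P>\ell$ and $y\in\Gamma_P\cap B$, then $y\in\overline Q$ for some $Q\in\mathcal Q$ with $Q\subseteq P$. By Lemma \ref{l:whitney}(2), $Q$ is not contained in a successor of $P$, so $P=\widehat Q$. Hence there are at most $4^n$ such graphs, each with measure $\lesssim r^m$ in $B$.

Finally, fix $Q\in\mathcal Q$ and a dyadic length $\ell'<\ell$. Consider the cubes $Q'\subseteq Q$ of side $\ell'$ that meet $F$. Each has its center within $3A\ell'$ of $\Gamma_P$, where $P=\widehat{Q'}$. Here either $P=\widehat Q$, or $P\in\mathcal R$ and $P\subseteq Q$. Since $\Gamma_P$ is a Lipschitz graph, the first possibility accounts for $\lesssim(\ell/\ell')^m$ cubes, and each $P$ of the second kind accounts for $\lesssim(\side P/\ell')^m$ cubes. By \eqref{e:packed}, there are $\lesssim(\ell/\ell')^m$ cubes in all. Letting $\ell'\to0$ gives $\Haus^m(\overline{F\cap Q})\lesssim r^m$. These closures cover $\overline F\cap B$.
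\end{proof}

\section{Necessary Conditions}\label{sec:nec}

Let $E\subseteq\RR^n$ be closed and let $\Lambda\geq 1$ be an integer. We say that a cube $Q$ meeting $E$ is \emph{$\Lambda$-spoiled} if there is a cube $R$ with
$$\side R=\side Q,\qquad |x_R-x_Q|\leq\Lambda\side Q,\qquad \mu(R)\geq\mu(Q),\qquad 3R\cap E=\emptyset.$$
The next lemma is a variant of the bounded overlap argument used in \cite{BS1,BS3,BN}.

\begin{lemma}\label{l:spoiled}
At $\mu$-a.e.~$x$, only finitely many cubes $Q_k(x)$ are $\Lambda$-spoiled.
\end{lemma}

\begin{proof}
For each spoiled cube $Q$, choose $R$ as in the definition. Each $R$ is chosen at most $(2\Lambda+1)^n$ times. Every $y\in R$ satisfies
$$\side R\leq\dist(y,E)\leq(\Lambda+1)\side R,$$
so the chosen cubes have bounded overlap. Therefore, for every cube $T$ of side 1,
$$\sum_{\text{spoiled }Q\subseteq T}\mu(Q)\leq C(n,\Lambda)\,\mu((2\Lambda+1)T)<\infty.$$
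Apply the Borel--Cantelli lemma.
\end{proof}

We use the corona decomposition of a uniformly rectifiable set in the following form.

\begin{theorem}[David and Semmes]\label{t:ds}
Let $E$ be uniformly rectifiable of dimension $m$, and let $\eta>0$. There is a family $\mathcal E$ of cubes with the following properties.
\begin{enumerate}
\item For some $C<\infty$ and every cube $Q$, we have $\sum_{Q'\in\mathcal E,\,Q'\subseteq Q}(\side Q')^m\leq C(\side Q)^m$.
\item Suppose that $y\in E$ and none of $Q_a(y),\dots,Q_b(y)$ belongs to $\mathcal E$. Then there is a Lipschitz graph $\Gamma$ over some $m$-plane, with constant at most $\eta$, such that
$$\dist(z,\Gamma)\leq 2^{-k-1}\quad\text{whenever }a\leq k\leq b\text{ and }z\in E\cap B(y,5A2^{-k}).$$
\end{enumerate}
\end{theorem}

Here is the translation from the usual statement; see \cite{DS91} or \cite[Part I, Chapter 3]{DS93}. The set $E$ has nested partitions $\Delta_k$ into pieces $D$ with $\diam D\approx 2^{-k}$ and $\Haus^m(D)\approx 2^{-km}$. Given $\eta,\theta>0$, the pieces can be divided into bad pieces and coherent stopping time regions. The bad pieces and the maximal pieces of the regions satisfy a Carleson packing condition. Each region has an $\eta$-Lipschitz graph that approximates $E$ to within $\theta\diam D$ in the $(\diam D)$-neighborhood of each of its pieces $D$. Choose $k_1$ so that this neighborhood contains $B(y,5A2^{-k})$ whenever $y\in D\in\Delta_{k-k_1}$. Then choose $\theta$ so that $\theta\diam D\leq 2^{-k-1}$ for these pieces. Put a cube of side $2^{-k}$ in $\mathcal E$ if it meets a bad or maximal piece in $\Delta_{k-k_1}$. Each piece is responsible for boundedly many cubes, which gives (1). A piece that is neither bad nor maximal lies in the same region as its parent, which gives (2).

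For the rest of the section, fix a uniformly rectifiable set $E$. Implicit constants may depend on $E$.

Every $m$-dimensional subspace $H$ has a coordinate plane $V$ such that $|v|\leq m|\pi_Vv|$ on $H$. Indeed, choose $V$ corresponding to a minor of largest modulus in a basis matrix for $H$, and use Cramer's rule. We may therefore fix $\eta=\eta(n)>0$ so that every $\eta$-Lipschitz graph $\Gamma$ has a coordinate plane $V$ with
\begin{equation}\label{e:goodplane}
|y-z|\leq 2m|\pi_V(y-z)|\quad\text{for all }y,z\in\Gamma.
\end{equation}
Let $\mathcal E$ be given by Theorem \ref{t:ds} for this $\eta$.

Fix a stopping cube $T$. Let $\mathcal C=\mathcal C(T)$ be the tree of cubes $Q\subseteq T$ such that every cube $Q'$ with $Q\subseteq Q'\subseteq T$ meets $E$ and is not $3A$-spoiled. Note that $Q\in\mathcal C$ implies $\widehat Q\in\mathcal C$.

\begin{proposition}\label{p:carleson}
There are $C_1<\infty$ and $\lambda<1$, depending only on $E$ and $n$, such that
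\begin{equation}\label{e:decay}
\sum_{R\in\Top_N(Q)\cap\mathcal C}(\side R)^m\leq\varepsilon_N(\side Q)^m,\qquad\varepsilon_N=C_1\lambda^{N-1},
\end{equation}
for all $Q\in\mathcal C$ and $N\geq 1$.
\end{proposition}

\begin{proof}
Denote the sum in \eqref{e:decay} by $s_N(Q)$. If a cube $R$ meets $E$, then $(\side R)^m\lesssim\Haus^m(E\cap 2R)$. The cubes in $\Top_1(Q)$ are successors of $\widehat Q$, so Lemma \ref{l:whitney}(2) gives
$$s_1(Q)\lesssim\Haus^m(E\cap 2Q)\lesssim(\side Q)^m.$$
Iterating $q$ times, we get
\begin{equation}\label{e:firstq}
s_1(Q)+\dots+s_q(Q)\lesssim(\side Q)^m\quad\text{for all }Q\in\mathcal C.
\end{equation}

Next let $R_0\supsetneq R_1\supsetneq\dots\supsetneq R_q$ be stopping cubes in $\mathcal C$ from consecutive generations. We claim that some cube between $R_q$ and $R_0$, inclusive, belongs to $\mathcal E$. Suppose not. Pick $y\in E\cap R_q$, let $\Gamma$ be given by Theorem \ref{t:ds}(2), and choose $V$ as in \eqref{e:goodplane}.

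Suppose that a cube $P$ between $R_q$ and $R_0$ is $V$-dominated by a cube $P'$, and put $\ell=\side P$. Since $P$ is not $3A$-spoiled, there is $z\in E\cap 3P'$. Then $|y-z|\leq 5A\ell$, so there are $y',z'\in\Gamma$ within $\ell/2$ of $y,z$, respectively. We have $|y'-x_P|\leq\ell$ and $|z'-x_{P'}|\leq 2\ell$. Hence
$$|\pi_V(y'-z')|\leq 4\ell,\qquad |y'-z'|\geq(A-3)\ell>8m\ell,$$
contrary to \eqref{e:goodplane}. Thus, no cube between $R_q$ and $R_0$ is $V$-dominated. But $V$ is the plane used to draw $\Gamma_{R_i}$ for some $0\leq i<q$. Then the successor $R_{i+1}$ is a $V$-survivor in $R_i$, contrary to Lemma \ref{l:whitney}(1). The claim follows.

Consequently, for each $R\in\Top_N(Q)\cap\mathcal C$ with $N>q$, there is $Q'\in\mathcal E\cap\mathcal C$ with $Q'\subseteq Q$ such that either $R=Q'$ or $R\in\Top_i(Q')$ for some $i\leq q$. By \eqref{e:firstq} and Theorem \ref{t:ds}(1), there is $C_1$ such that
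$$\sum_{N\geq 1}s_N(Q)\leq C_1(\side Q)^m\quad\text{for all }Q\in\mathcal C.$$
Put $t_N=\sum_{i\geq N}s_i(Q)$. Applying the last inequality inside each cube of $\Top_N(Q)\cap\mathcal C$ gives $t_{N+1}\leq C_1s_N(Q)=C_1(t_N-t_{N+1})$. This yields \eqref{e:decay} with $\lambda=C_1/(1+C_1)$.
\end{proof}

The crowding function also counts stopping cubes outside $\mathcal C$, and these obey no packing condition. However, they can only crowd out cubes of lower density. We use this to pay for the crowded mass in $\mathcal C$ with mass that has just left $\mathcal C$. The comparison is the one behind the greedy solution of the fractional knapsack problem.

\begin{theorem}\label{t:nec}
If $E$ is uniformly rectifiable of dimension $m$, then $U_{\mu,m}(x)<\infty$ at $\mu$-a.e.~$x\in E$.
\end{theorem}

\begin{proof}
If $x$ belongs to only finitely many stopping cubes, then $U(x)=0$. By Lemma \ref{l:spoiled}, almost every other $x\in E$ lies in a stopping cube $T$ such that $Q_k(x)\in\mathcal C(T)$ for all large $k$. There are countably many stopping cubes. We may thus fix $T\in\Top_{j_0}$, write $\mathcal C=\mathcal C(T)$, and consider only the points $x$ just described.

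Fix $N\geq 1$. For $i\geq j_0+N$, define two families:
\begin{itemize}
\item $\mathcal K_i$ consists of the cubes $R\in\Top_i\cap\mathcal C$ for which some $Q\in\mathcal C$ satisfies $R\in\Top_N(Q)$ and $\Crowd_N(Q,\cdot)>2\varepsilon_N$ on $R$;
\item $\mathcal L_i$ consists of the cubes in $\Top_i\setminus\mathcal C$ whose ancestor in $\Top_{i-N}$ belongs to $\mathcal C$.
\end{itemize}
We claim that for every $t>0$,
\begin{equation}\label{e:exchange}
\sum_{R\in\mathcal K_i,\ \Theta(R)>t}(\side R)^m\leq\sum_{R\in\mathcal L_i,\ \Theta(R)>t}(\side R)^m.
\end{equation}
Let $\mathcal Q$ be the family of maximal cubes among those $Q\in\mathcal C$ for which $\widehat Q\in\Top_{i-N}$ and
\begin{equation}\label{e:overfull}
\sum_{R\in\mathcal L_i,\ R\subseteq Q,\ \Theta(R)>t}(\side R)^m>\varepsilon_N(\side Q)^m.
\end{equation}
Suppose that $R\in\mathcal K_i$ and $\Theta(R)>t$, and take $Q$ as in the definition of $\mathcal K_i$. By \eqref{e:decay}, cubes in $\mathcal C$ contribute at most $\varepsilon_N$ to the value of $\Crowd_N(Q,\cdot)$ on $R$. All other contributing cubes belong to $\mathcal L_i$ and have density greater than $t$. So $Q$ satisfies \eqref{e:overfull}, and $R$ lies in a member of $\mathcal Q$. By \eqref{e:decay} again, the left side of \eqref{e:exchange} is at most $\varepsilon_N\sum_{Q\in\mathcal Q}(\side Q)^m$. The members of $\mathcal Q$ are disjoint, so \eqref{e:overfull} proves the claim.

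Since $\mu(R)=\Theta(R)(\side R)^m$, integrating \eqref{e:exchange} over $t\in(0,\infty)$ gives
$$\sum_{R\in\mathcal K_i}\mu(R)\leq\sum_{R\in\mathcal L_i}\mu(R).$$
A decreasing chain of cubes in $T$ can leave $\mathcal C$ only once. Each point therefore belongs to a cube of $\mathcal L_i$ for at most $N$ values of $i$, and
$$\sum_i\sum_{R\in\mathcal K_i}\mu(R)\leq N\mu(T)<\infty.$$
By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many cubes of $\bigcup_i\mathcal K_i$. For the points under consideration, this means that
$$\limsup_{k\to\infty}\Crowd_N(Q_k(x),x)\leq 2\varepsilon_N.$$
Summing over $N$ gives $U(x)\leq 2C_1/(1-\lambda)$ at almost every such point.
\end{proof}

\section{Bi-Lipschitz Curves}\label{sec:curves}

In this section $m=1$. We say that $F\subseteq\RR^n$ has \emph{short tours} if there is $C<\infty$ such that every finite $Y\subseteq F$ can be listed as $y_1,\dots,y_t$ with $\sum_i|y_{i+1}-y_i|\leq C\diam Y$. We say that $F$ is \emph{$(L,N)$-orderable} if, for every $s>0$, every finite $Y\subseteq F$ with $\diam Y\leq Ns$ has a linear order such that
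\begin{equation}\label{e:local}
\diam[x,z]\leq L\max\{|x-z|,s\}\quad\text{for all }x,z\in Y.
\end{equation}
The crowding function will supply the first property and the turning function the second.

\begin{lemma}\label{l:tours}
Packed sets have short tours.
\end{lemma}

\begin{proof}
A finite subset $Y$ of a packed set, with at least two points, is covered by $2^n$ cubes of side less than $2\diam Y$. So it suffices to find a tour of length $\lesssim\side Q$ when $Y$ lies in a cube $Q$. Implicit constants are as in \S\ref{sec:suff}.

For each $y\in Y$, consider the stopping cubes $R\subsetneq Q$ that contain $y$. If there are finitely many, keep all of them; then $y$ lies on the graph of the last one, or on $\Gamma_{\widehat Q}$ if there are none. If there are infinitely many, keep them down to a very small size, and join $y$ to the last graph by a very short segment. For each cube $R$ that we kept, $\Gamma_R$ is an arc of length $\lesssim\side R$. By Lemma \ref{l:whitney}(2), it can be joined to the graph of the preceding stopping cube by a segment of length at most $8A\side R$. We need only a subarc of $\Gamma_{\widehat Q}$ of length $\lesssim\side Q$.

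We obtain a finite connected union of arcs containing $Y$. By \eqref{e:packed}, their total length is $\lesssim\side Q$. Such a union can be traversed by a path of at most twice that length.
\end{proof}

\begin{proposition}[Assembling Local Orders]\label{p:order}
For every $L\geq 1$, there is an integer $N=N(n,L)$ such that every finite $(L,N)$-orderable set $X\subseteq\RR^n$ satisfies $\tau(X)\leq 4N$.
\end{proposition}

\begin{proof}
Put $K=4L^3$. Choose an integer $w\geq 2$ such that a ball of radius $(L+1)K^2$ cannot contain $\lfloor w/2\rfloor$ points at mutual distances greater than $K$. Let $N$ be the least integer with $N\geq 20K^2w$. Call an order on $X$ \emph{good at scale $s$} if $|x-z|\leq s$ implies $\diam[x,z]\leq Ks$. We will prove the following statement.

\begin{quote}
$(*)$ An order that is good at scale $Ks$ can be changed into one that is good at scale $s$, in such a way that only pairs at distance at most $Ns$ are reversed.
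\end{quote}

Assume $(*)$ for the moment, and put $s_k=K^{-k}\diam X$. Every order is good at scale $s_0$. Apply $(*)$ repeatedly to obtain orders $<_k$ that are good at scale $s_k$. They are eventually constant, because $X$ is finite. Suppose that $s_{k+1}<|x-z|\leq s_k$ and that $y$ is between $x$ and $z$ in the final order. Either $y$ is already between them in $<_k$, or one of the pairs $\{x,y\}$, $\{y,z\}$ is reversed at a later step. In the first case $|x-y|\leq Ks_k$. In the second, $y$ is within $Ns_{k+1}$ of $x$ or $z$. Thus, in the final order,
$$\diam[x,z]\leq 2(K^2+K+N)s_{k+1}\leq 4N|x-z|.$$
It remains to prove $(*)$. By scaling, we take $s=1$. A \emph{$\sigma$-chain} is a finite sequence in $X$ whose consecutive terms are at distance at most $\sigma$.

\smallskip
\emph{Step 1: layers.} Divide $X$ into consecutive intervals $X_1,\dots,X_H$ of the given order, taking each as long as possible subject to $\diam X_j\leq K^2$. Call them \emph{layers}, and write $h(x)=j$ for $x\in X_j$. If $h(z)\geq h(x)+2$, then $[x,z]$ contains a full layer and the first point of the next, so its diameter exceeds $K^2$. Since the order is good at scale $K$,
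\begin{equation}\label{e:layers}
|x-z|\leq K\quad\Longrightarrow\quad|h(x)-h(z)|\leq 1.
\end{equation}
If two consecutive layers are more than $K$ apart, so are the two sides of that division, and we may treat the sides separately. We therefore assume that consecutive layers are at most $K$ apart. Then a union of at most $10w$ consecutive layers has diameter at most $N$. It carries an order satisfying \eqref{e:local} with $s=1$, which we call a \emph{local order}.

Suppose that $w<j\leq H-w$. By \eqref{e:layers} and the choice of $w$, there are indices
$$j-w\leq j^-\leq j-2,\qquad j+2\leq j^+\leq j+w$$
such that $X_{j^-}$ and $X_{j^+}$ are at distance greater than $LK^2$ from $X_j$. Fix such indices.

\smallskip
\emph{Step 2: a chain that crosses a layer passes near all of it.} Consider a local order whose domain contains $X_j$ and an $L$-chain from $e^-\in X_{j^-}$ to $e^+\in X_{j^+}$. We claim that
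\begin{equation}\label{e:cross}
X_j\subseteq[e^-,e^+],\qquad\text{and every point of $X_j$ is within $L^2$ of the chain.}
\end{equation}
The interval between the ends of any $L$-chain is covered by the intervals between consecutive terms, each of diameter at most $L^2$. So the second assertion follows from the first.

By \eqref{e:layers}, the chain visits $X_j$. Let $u^-$ and $u^+$ be its first and last visits. Up to $u^-$, the chain stays in $\{h\leq j\}$. As $L^2\leq K$, it follows that $[e^-,u^-]\subseteq\{h\leq j+1\}$. Hence $e^+\notin[e^-,u^-]$. Similarly, $e^-\notin[u^+,e^+]$. The smallest interval containing $X_j$ has diameter at most $LK^2$, so it contains neither $e^-$ nor $e^+$. That interval contains $u^-$ and $u^+$, so it can lie neither beyond $e^+$ nor beyond $e^-$. This proves \eqref{e:cross}.

\smallskip
\emph{Step 3: junctions.} A \emph{junction} is a positive multiple $i$ of $5w$ with $i+2w\leq H$. It is \emph{bridged} if some $1$-chain joins $X_{i-2w}$ to $X_{i+2w}$. In that case, we may choose the chain within those layers and the ones between them.

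If $i$ is not bridged, put $Z_i=\emptyset$, and let $X_i^-$ be the set of points joined to $\{h\leq i-2w\}$ by a $1$-chain.

If $i$ is bridged, choose $p_i\in X_i$ and put $Z_i=X\cap B(p_i,L^2)$. Let $X_i^-$ be the set of points joined to $\{h\leq i^-\}$ by an $L$-chain in $X\setminus Z_i$. No such chain reaches $\{h\geq i^+\}$. Otherwise it would contain a subchain from $X_{i^-}$ to $X_{i^+}$ within the intervening layers, and that subchain would meet $Z_i$ by \eqref{e:cross}.

In both cases, put $X_i^+=X\setminus(X_i^-\cup Z_i)$. Then
\begin{equation}\label{e:junction}
\dist(X_i^-,X_i^+)>1,\qquad\{h\leq i-2w\}\subseteq X_i^-,\qquad\{h\geq i+2w\}\subseteq X_i^+.
\end{equation}
At a bridged junction, the two inclusions hold with $w$ in place of $2w$.

The \emph{blocks} are the sets $X_i^+\cap X_{i+5w}^-$ for consecutive junctions, together with the set $X_i^-$ for the first junction and the set $X_i^+$ for the last. If there are no junctions, $X$ is the only block. In the new order, the blocks and the sets $Z_i$ alternate in their natural sequence. Order each $Z_i$ arbitrarily.

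If $h(y)-h(x)\geq 10w$, some junction has $x\in X_i^-$ and $y\in X_i^+$ by \eqref{e:junction}. Thus, however we order the blocks internally, only pairs at distance at most $N$ are reversed.

\smallskip
\emph{Step 4: ordering a block.} Let $D$ lie between the junctions $i$ and $i'=i+5w$. Take a local order on the layers from $i-2w$ to $i'+2w$. For an end block, use all the layers out to that end and regard the missing junction as not bridged. In every case, at most $10w$ layers are involved.

A \emph{run} is a maximal interval of the local order in which consecutive points are at distance at most $L$. By \eqref{e:local}, points at distance at most $1$ belong to the same run.

Suppose that $i$ is bridged. The bridging chain lies in a single run $S$. By \eqref{e:cross}, $S$ contains all layers from $i-w$ to $i+w$, and $p_i$ lies between points $e^-\in X_{i^-}$ and $e^+\in X_{i^+}$ of $S$. Let $J$ be the smallest interval containing $Z_i$. Then $J\subseteq B(p_i,L^3)$, so $J$ contains neither $e^-$ nor $e^+$. The two parts of $S\setminus J$ are $L$-chains that avoid $Z_i$. The part containing $e^-$ lies in $X_i^-$, and the part containing $e^+$ lies in $X_i^+$. Orient $S$ so that the former comes first. If $i'$ is bridged, define and orient a run $S'$ in the same way.

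Suppose that both runs exist and $S=S'$. The two orientations agree, since each puts $p_i$ before $p_{i'}$. Moreover, $S$ is an $L$-chain that visits $X_{i-2w}$ and $X_{i'+2w}$. By \eqref{e:cross}, it contains all layers from $i-w$ to $i'+w$, and hence contains $D$. Give $D$ the order of $S$.

In every other case, concatenate the runs, putting $S$ first if it exists and $S'$ last if it exists. Give $D$ the induced order.

\smallskip
\emph{Step 5: the new order is good.} Suppose that $|x-z|\leq 1$. By \eqref{e:junction}, the points cannot lie in different blocks. If they lie in the same block, they lie in the same run, and $\diam[x,z]\leq L$. If they lie in the same $Z_i$, then $\diam[x,z]\leq 2L^2$.

By \eqref{e:layers}, the only remaining possibility is that one point, say $x$, belongs to some $Z_i$, and $z$ belongs to an adjacent block $D$. Suppose that $D$ follows $Z_i$; the other case is symmetric. Then $|z-p_i|\leq L^2+1\leq K$, so $z\in S$. Every point of $D$ preceding $z$ belongs to $S$ and not to $X_i^-$. In the local order, it therefore lies in $J$ or in $[p_i,z]$. Both sets are contained in $B(p_i,2L^3)$. Hence $\diam[x,z]\leq 4L^3=K$ in the new order. This proves $(*)$.
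\end{proof}

We now need an extension theorem. If $n\geq 2$, every bi-Lipschitz map from a subset of $\RR$ into $\RR^n$ extends to a bi-Lipschitz map $\RR\to\RR^n$. This is due to David and Semmes \cite[\S17]{DS91} for $n\geq 3$ and to MacManus \cite{MacManus} for $n=2$; see also \cite{HVZ}.

\begin{proposition}\label{p:curve}
A set $F\subseteq\RR^n$ lies on a bi-Lipschitz curve if and only if it has short tours and is $(L,N(n,L))$-orderable for some $L\geq 1$.
\end{proposition}

\begin{proof}
The order inherited from a bi-Lipschitz parameterization shows that both conditions are necessary.

Conversely, let $X\subseteq F$ be finite. Order it by Proposition \ref{p:order}, so that $\diam[x,z]\leq K_1|x-z|$, where $K_1=4N(n,L)$. Fix $x<z$. Let $g_1,g_2,\dots$ be the distances between consecutive points of $[x,z]$, and let $d_1,d_2,\dots$ be the lengths of the steps in a short tour of $[x,z]$.

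For each $\rho>0$, the gaps with $g_i>K_1\rho$ divide $[x,z]$ into intervals at mutual distances greater than $\rho$. The tour has to visit all these intervals, so
$$\#\{i:g_i>K_1\rho\}\leq\#\{i:d_i>\rho\}.$$
Integration in $\rho$ gives
$$|x-z|\leq\sum_ig_i\leq K_1\sum_id_i\leq CK_1^2|x-z|.$$
Thus, laying out the points of $X$ on a line, with consecutive distances preserved, is a bi-Lipschitz embedding whose constants do not depend on $X$.

Exhaust a countable dense subset of $F$ by finite sets, and normalize the embeddings to vanish at a common point. A subsequence converges pointwise. The limit extends to a bi-Lipschitz embedding of $F$ in $\RR$. Apply the extension theorem to its inverse.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Both decompositions exist and are unique; see \cite{ident} or the appendix of \cite{BV}. The functions $U_{\mu,m}$ and $W_\mu$ are Borel, because they are obtained by countable operations from functions that are constant on cubes. It suffices to check that the proposed components are carried by, and singular to, the relevant family.

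By Lemma \ref{l:packed} and Proposition \ref{p:draw}, the set $\{U_{\mu,m}<\infty\}$ is covered by countably many Ahlfors regular sets with big pieces of Lipschitz graphs. These sets are uniformly rectifiable. By Theorem \ref{t:nec}, the set $\{U_{\mu,m}=\infty\}$ meets each uniformly rectifiable set in a $\mu$ null set. This proves the first part of Theorem \ref{t:main}, as well as Corollary \ref{c:sio}.

For the second part, we need two lemmas.

\begin{lemma}\label{l:Wnec}
If $\Gamma$ is a bi-Lipschitz curve, then $U_{\mu,1}+W_\mu<\infty$ at $\mu$-a.e.~point of $\Gamma$.
\end{lemma}

\begin{proof}
The curve is uniformly rectifiable, so Theorem \ref{t:nec} handles $U_{\mu,1}$. Write $\Gamma=\gamma(\RR)$, where $b^{-1}|s-t|\leq|\gamma(s)-\gamma(t)|\leq b|s-t|$. Apply Lemma \ref{l:spoiled} with $E=\Gamma$ and every integer $\Lambda$. At almost every $x\in\Gamma$, the following holds for each $N$ and all sufficiently large $k$: for every $x_R\in\Heavy_N(Q_k(x))$, there is $t_R$ with $\gamma(t_R)\in 3R$.

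Order the centers by $t_R$, breaking ties arbitrarily, and put $\ell=2^{-k}$. If $x_{R'}$ lies between distinct centers $x_R$ and $x_{R''}$, then
$$|x_R-x_{R'}|\leq 3\ell+b^2(|x_R-x_{R''}|+3\ell)\leq 7b^2|x_R-x_{R''}|.$$
Therefore, $W_\mu(x)\leq 14b^2$.
\end{proof}

\begin{lemma}\label{l:Wsuff}
The set $\{W_\mu<\infty\}$ is contained in a countable union of sets, each of which is $(L,N(n,L))$-orderable for some $L$.
\end{lemma}

\begin{proof}
Fix positive integers $M,k_0$ and a cube $T$ of side $2^{-k_0}$. Put $N=N(n,3M)$. Let $F$ be the set of $x\in T$ such that
$$\tau\big(\Heavy_{2N+1}(Q_k(x))\big)\leq M\quad\text{for all }k\geq k_0.$$
These countably many sets cover $\{W_\mu<\infty\}$. We show that $F$ is $(3M,N)$-orderable.

Let $Y\subseteq F$ be finite and nonempty, with $\diam Y\leq Ns$. If $s\geq 2^{-k_0}$, any order satisfies \eqref{e:local}. Otherwise, choose a dyadic length $\ell\in(s/2,s]$. Among the cubes of side $\ell$ that meet $Y$, let $Q$ have the least mass. The centers of all these cubes belong to $\Heavy_{2N+1}(Q)$. Since $Q$ contains a point of $F$, the centers have an order with constant $M$. Order $Y$ accordingly, breaking ties within cubes arbitrarily. Then
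\begin{equation*}
\diam[x,z]\leq M(|x-z|+\ell)+\ell\leq 3M\max\{|x-z|,s\}.\qedhere
\end{equation*}
\end{proof}

Intersect the sets in Lemma \ref{l:Wsuff} with those in Lemma \ref{l:packed}, taking $m=1$. The intersections cover $\{U_{\mu,1}+W_\mu<\infty\}$. Each lies on a bi-Lipschitz curve, by Lemma \ref{l:tours} and Proposition \ref{p:curve}. By Lemma \ref{l:Wnec}, the restriction of $\mu$ to $\{U_{\mu,1}+W_\mu=\infty\}$ is singular to bi-Lipschitz curves. Theorem \ref{t:main} is proved.

\section{Variations}\label{sec:var}

Neither function can be omitted from the test for bi-Lipschitz curves. Let $\mu$ be the natural measure on the four-corner Cantor set. The lexicographic order on that set satisfies $\diam[x,z]\leq C|x-z|$, and every cube of positive mass meets the set. The argument in Lemma \ref{l:Wnec} shows that $W_\mu$ is bounded almost everywhere. But $\mu$ is purely unrectifiable and absolutely continuous with respect to $\Haus^1$, so $U_{\mu,1}=\infty$ almost everywhere.

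For the reverse situation, use Euclidean discs in the plane. Let $Y$ be the tripod formed by three segments of length $1/2$ that leave the origin at angles of $120^\circ$. Start at stage 1 with the unit disc. To a disc at stage $j$, with center $c$ and radius $\rho$, attach the tripod $c+\rho Y$. Divide each leg into $j$ equal parts. The children of the disc are the $3j$ discs of radius $\rho/(100j)$ centered at the division points and tips, excluding $c$. Let $\mu$ divide the mass of each disc equally among its children.

The radii of the children add up to $3\rho/100$, and an older tripod can meet a disc only along three lines through its center. It follows that the closure of the union of the tripods is connected and has length at most $Cr$ in each ball of radius $r$. After adding a line, it is uniformly rectifiable, so $U_{\mu,1}<\infty$ almost everywhere. Suppose that a bi-Lipschitz curve had positive measure. By martingale convergence, it would contain a proportion tending to 1 of the mass of a shrinking sequence of discs. Rescaling those discs and passing to the limit would give a bi-Lipschitz embedding of $Y$ in $\RR$, which is impossible. Hence $W_\mu=\infty$ almost everywhere.

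The crowding function does not decide whether a measure is carried by Lipschitz images. An Ahlfors regular set of dimension less than $n$ is porous, and is therefore null for every doubling measure on $\RR^n$. Thus, $U_{\mu,m}=\infty$ almost everywhere for the $m$-rectifiable doubling measures constructed in \cite{GKS,BS4,Badger26}. The corona decomposition in this paper is defined for those measures too, and it would be interesting to know how much of their rectifiability it records. The identification problems for Lipschitz images and for bi-Lipschitz images of $\RR^m$ remain open when $2\leq m\leq n-1$.

\end{document}
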